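\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{{\cal V}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sH}{\mathsf H}

\title{Flux Tube Spectra beyond Integrability:\\ All Levels through Order $1/R^9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the energy of every state of a closed flux tube of length $R$ through order $\ell_s^8/R^9$, in any space-time dimension $D$ and without assuming integrability. The result depends on three Wilson coefficients, all of which appear in the two-particle phase shifts. The derivation uses a closed formula for second order perturbation theory in products of non-commuting chiral currents. It also uses the Lorentz invariance of the finite volume spectrum, which fixes all the required multi-phonon vertices, including a two-loop vertex proportional to $(D-26)(D+14)$. In $D=4$ we find the leading correction to the Thermodynamic Bethe Ansatz for all two-phonon levels. It is universal and of order $1/R^9$. The ground state energy is obtained through order $1/R^{13}$ in terms of two constants.
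\end{abstract}

\tableofcontents

\section{Introduction}

Long confining strings are among the few objects in a strongly coupled gauge theory whose energies can be calculated systematically. Their light excitations are Goldstone bosons, or phonons, and the bulk Poincar\'e symmetry restricts how these interact. The first consequence is the L\"uscher term \cite{Luscher}. More generally, the closed string spectrum is universal through order $1/R^5$ \cite{AK,AFK,DFG12,AKom}. It differs from the light cone spectrum of Goddard, Goldstone, Rebbi and Thorn (GGRT) \cite{GGRT} by the matrix elements of the Polchinski--Strominger (PS) interaction \cite{PS}.

To reach the lengths simulated on the lattice \cite{ABT}, Dubovsky, Flauger and Gorbenko \cite{DFG13,DFG} computed the spectrum from the world sheet $S$-matrix, using the Thermodynamic Bethe Ansatz (TBA). This led to the identification of the world sheet axion. Their equations need the scattering to be factorized and diagonal. In $D=4$ this is true through order $\ell_s^4$. Particle production starts at the next order \cite{Cooper}, and for $D>4$ the PS amplitude is already non-diagonal.

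There has been considerable progress since. The leading phase shift is now understood as a $T\bar T$ deformation \cite{SZ,CNST,DGM}, and it can be removed exactly even in the presence of inelasticity. This ``undressing'' was used to obtain the two-particle amplitude up to four loops \cite{CD}. It was applied to spectra in \cite{Chen}, where the first inelastic effect in $D=3$ was also estimated. The $1/R^7$ term of the ground state energy was found for all $D$ in \cite{EM}, together with TBA results for the integrable cases. The first non-universal coupling in $D=3$ was studied further in \cite{BEG,Lima}. For $D\geq4$, however, the effect of multi-phonon interactions on the levels is described as an open problem in \cite{EM,ADLT}.

In this paper we solve this problem through order $1/R^9$. This is the first order at which the PS interaction has to be iterated. In $D=4$ it is also the first order at which particle production affects the two-phonon levels, from which phase shifts are extracted. For each level we give an explicit finite matrix whose eigenvalues determine the energies. All winding corrections and all mixing between states with different numbers of phonons are included.

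Section~\ref{sec:setup} lists what we take from the literature and states the result. Section~\ref{sec:der} contains the derivation. We first evaluate second order perturbation theory for an arbitrary sum of products of left- and right-moving operators. We then fix the multi-phonon vertices by requiring that a tilted and boosted string have the same spectrum as a string at rest. For $D>4$ this condition is overdetermined, and its only non-zero solution has the known PS coefficient $26-D$.

In section~\ref{sec:levels} we evaluate the result for the ground state, for purely left-moving states, for the lowest level with both kinds of phonons, for the states of maximal spin, and for all two-phonon states in $D=4$. The last case shows what the TBA misses. Section~\ref{sec:end} discusses limitations and extensions.

\section{Effective Strings and Their Undressed Description}
\label{sec:setup}

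We consider a string of tension $\ell_s^{-2}$ which winds once around a circle in a gapped, Poincar\'e invariant theory. We assume that parity is preserved and that the only massless modes are the $n=D-2$ phonons, which form a vector of $O(n)$. All statements concern the effective theory expansion at large $R$ and fixed levels $N,\tilde N$.

On the flavor space of two phonons let $\mathsf P$ be the permutation, and let $\mathsf K$ be $n$ times the singlet projector. The operators $\sI=\mathsf P-\mathsf K$ and $\sH=\mathsf P+\mathsf K$ take the values
\be
\label{channels}
(\sI,\sH)=(1,1),\quad(-1,-1),\quad(1-n,1+n)
\ee
in the symmetric traceless, antisymmetric and singlet channels. With $s$ in string units, the phase shifts are \cite{DFG12,CD,EM}
\be
\label{phase}
2\delta=\frac s4+\alpha_2s^2\,\sI+(\alpha_3+\beta_3-\beta_3\sH)s^3+\Big(\alpha_4+\frac{(n-2)\alpha_2^2}{2\pi}\ln s\Big)s^4\,\sI+\dots
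\ee
Here $\alpha_2=(D-26)/384\pi$, while $\alpha_3$, $\beta_3$ and $\alpha_4$ depend on the microscopic theory.

Besides the value of $\alpha_2$, we use the following known facts.
\begin{itemize}
\item The world sheet theory is the $T\bar T$ deformation of a local, relativistic effective theory of $n$ derivatively coupled scalars, called the undressed theory \cite{CD,Chen}. The energies $e=E-R/\ell_s^2$ follow from the undressed ones by integrating $\partial_te=e\,\partial_Re+P^2/R$ from $t=0$ to $t=\ell_s^2/2$, where $P$ is the momentum along the string \cite{SZ,CNST}.
\item At tree level the undressed Nambu--Goto theory is free \cite{CNST}. Dressing is then the field dependent change of coordinates from conformal gauge to static gauge \cite{DGM,CNT}. It is a canonical transformation, and it is the classical limit of the flow of the quantum states \cite{JT,KP}.
\end{itemize}

We put the undressed theory on a circle of length $r$, rescale this length to $2\pi$, and define the expansion parameter
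\be
\eps=\pi\ell_s^2/r^2\,.
\ee
The left- and right-moving derivatives of the fields are
\be
a=\sum_m\alpha_me^{-im\sigma^+},\qquad b=\sum_m\tilde\alpha_me^{-im\sigma^-},\qquad[\alpha^i_m,\alpha^j_k]=m\,\delta^{ij}\delta_{m+k,0}\,.
\ee
Primes will denote derivatives with respect to $\sigma^\pm$. We keep the zero modes $u=\alpha_0$ and $v=\tilde\alpha_0$. They describe a string whose momentum $P^\mu$ and spatial winding vector $L^\mu$, with $L^1=R$, have transverse components. More precisely, $u$ and $v$ are the transverse parts of
\be
p_{L,R}^\mu=\frac{1}{\sqrt{4\pi}}\left(\ell_sP^\mu\pm L^\mu/\ell_s\right).
\ee
The stress tensor is periodic in these sectors, so the flow equation applies to them as well.

The momentum along the string obeys $PR=-2\pi(N-\tilde N)-\pi(u^2-v^2)$. We write the undressed energies as
\be
e_0(r)=\frac{2\pi}{r}\Big(N+\tilde N-\frac n{12}+\frac{u^2+v^2}{2}+\Delta\Big),
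\ee
where $\Delta$ is an eigenvalue of an effective Hamiltonian $\hat\Delta(\eps;u,v)$ acting on the level $(N,\tilde N)$. The flow equation is solved by
\[
r^2=(R+te)^2-t^2P^2,\qquad (R+te)e-tP^2=r\,e_0(r)\,.
\]
At $t=\ell_s^2/2$, and with $p^\pm=p^0\pm p^1$, these relations read
\be
\label{shell}
-p_L^2=\mu\equiv2N-\frac n{12}+\Delta,\qquad-p_R^2=\tilde\mu\equiv2\tilde N-\frac n{12}+\Delta,\qquad p_L^+p_R^-=\frac1\eps\,.
\ee
Squaring $p_L-p_R$ gives the length of the string,
\be
\label{length}
\frac{L^2}{\pi\ell_s^2}=\frac1\eps-2u\cdot v+\eps(\mu+u^2)(\tilde\mu+v^2)-\mu-\tilde\mu\,.
\ee
In the usual sector $u=v=0$ we therefore have
\be
\label{energy}
\begin{gathered}
E^2=\frac{R^2}{\ell_s^4}+\frac{4\pi^2(N-\tilde N)^2}{R^2}+\frac{4\pi}{\ell_s^2}\Big(N+\tilde N-\frac n{12}+\Delta\Big),\\
\eps=\frac{\pi\ell_s^2}{R^2}(1-\eps\mu)(1-\eps\tilde\mu)\,.
\end{gathered}
\ee
Setting $\Delta=0$ gives the GGRT spectrum. To reach order $1/R^9$ we need $\hat\Delta$ through order $\eps^4$.

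The interaction is a term $\int d\tau d\sigma\,\V/2\pi$ in the Euclidean action. Define the weight of a monomial in $a,a',\dots$ as the number of fields plus the number of primes. By two-dimensional Lorentz invariance, $\V$ is a sum of products of a left and a right monomial of the same weight $h$, with coefficient proportional to $\eps^{h-1}$. Undressing removes the terms with $h=2$. We define monomials by subtracting the short distance singularities of the plane. On the cylinder this leaves the self-contractions
\be
\label{contr}
\langle a^ia^j\rangle=-\frac{\delta^{ij}}{12},\qquad\langle a^ia'^j\rangle=\langle a'^ia''^j\rangle=0,\qquad\langle a'^ia'^j\rangle=\frac{\delta^{ij}}{120}\,,
\ee
which are the winding corrections in this language.

Let $A=(ij)$ run over pairs $i<j$, and let $(t^{ij})_{kl}=\delta^i_k\delta^j_l-\delta^i_l\delta^j_k$ and $S^A=-it^A$. Then
\[
[t^A,t^B]=f^{ABC}t^C,\qquad f^{ABC}f^{ABD}=2(n-2)\delta^{CD},\qquad S^A\otimes S^A=\sI\,.
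\]
Up to total derivatives, the bilinears of weight $3$, $4$ and $5$ are
\be
J^A=a^Tt^Aa',\qquad W^{ij}=a'^ia'^j,\qquad Q^A=a'^Tt^Aa''\,.
\ee
A subscript denotes a Fourier mode, a bar denotes the right-moving copy, and $J\cdot\bar J=J^A\bar J^A$. A phonon with mode number $k$ contributes $2k^2S^A$ to $J_0^A$, $2k^4S^A$ to $Q^A_0$, and $2k^3$ to $W_0^{ii}$. We also need the bilocal charge
\be
\label{Y}
Y^C=if^{ABC}\sum_{m>0}\frac1mJ^A_{-m}J^B_m+\frac{5(n-2)}{24}J^C_0\,,
\ee
and the functions
\be
\label{Z}
Z=1-2\eps\,a\cdot b+\eps^2a^2b^2,\qquad\Omega_{ij}=-\frac{Z}{2\eps}\frac{\partial^2\ln Z}{\partial a^i\partial b^j}=\delta_{ij}+2\eps(b_ia_j-a_ib_j)+\dots
\ee
The matrix $\Omega$ is a rotation in the plane of $a$ and $b$. To see this, note that $Z=|1-\eps ab^*|^2$ if vectors in that plane are written as complex numbers.

We can now state the result. Up to total derivatives and terms of order $\eps^5$, the interaction is
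\be
\label{V}
\begin{split}
\V={}&-\frac g2\,\partial_+\!\ln Z\;\partial_-\!\ln Z+\frac{\eps^3}{Z^3}\Big[c_1\,a'^2b'^2+c_2\,(a'^T\Omega\,b')^2\Big]\\
&+\eps^4\Big[c_3\,Q\cdot\bar Q+\kappa\big(a^2J\cdot\bar Q+b^2Q\cdot\bar J\big)\Big],
\end{split}
\ee
with the universal coefficients
\be
\label{gkappa}
g=\frac{26-D}{6},\qquad\kappa=\frac{(D-26)(D+14)}{72}\,.
\ee
Let $\V_{00}$ be the average of $\V$ over $\sigma^+$ and $\sigma^-$. The effective Hamiltonian is
\be
\label{main}
\begin{split}
\hat\Delta=\V_{00}+g^2\eps^4\Big[&2W_0^{ij}\bar J_0^{ik}\bar J_0^{jk}+2J_0^{ik}J_0^{jk}\bar W_0^{ij}-Y\cdot\bar Q_0-Q_0\cdot\bar Y\\
&-2(n-2)\ln\eps\;Q_0\cdot\bar Q_0\Big]+O(\eps^5\ln\eps)\,.
\end{split}
\ee
The remaining constants are given by the phase shifts,
\be
\label{match}
\begin{gathered}
c_1=-2^{10}\pi^2(\alpha_3+\beta_3),\qquad c_2=2^{11}\pi^2\beta_3,\\
c_3=-2^{14}\pi^3\alpha_4+2(n-2)g^2\Big(2\gamma_E-\frac{35}{12}-\ln16\pi\Big).
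\end{gathered}
\ee
On each level (\ref{main}) is a finite Hermitian matrix. Its eigenvalues at $u=v=0$, inserted in (\ref{energy}), give all energies up to an error $O(R^{-11}\ln R)$.

The first line of (\ref{V}) consists of the PS Lagrangian and the two quartic extrinsic curvature invariants, evaluated on classical solutions. This way of generating leading order vertices is described in \cite{Chen}, and the one-loop six-point amplitude was found in \cite{Cooper}. For $D=3$, (\ref{V}) reduces to the undressed action of \cite{Chen}. To our knowledge the two-loop vertex $\kappa$, the fact that there are no other corrections, and the second order operator in (\ref{main}) are new.

\section{Finite Volume Spectra Without Integrability}
\label{sec:der}

\subsection{Second order perturbation theory for chiral operators}
\label{sec:second}

Consider any interaction of the form $\V=\sum_A\Phi^A\bar\Phi^A$, with local bosonic chiral operators $\Phi^A$ and $\bar\Phi^A$. Let $z=\tau+i\sigma$. We regularize by keeping all insertions at least a distance $\rho$ apart. Powers of $\rho$ are dropped, since they can be absorbed in the couplings.

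The first order effective Hamiltonian is $\V_{00}=\Phi^A_0\bar\Phi^A_0$. The second order one is
\be
\label{second}
\hat\Delta^{(2)}=-\frac12\int F^{AB}(z)\bar F^{AB}(\bar z),\qquad\int\equiv\int_{|z|>\rho,\ |\tau|<T}\frac{d\tau d\sigma}{2\pi}\,,
\ee
where $F^{AB}$ is the $\tau$-ordered product $\Phi^A(z)\Phi^B(0)$ projected on the level $N$. Terms linear or exponential in $T$ are to be dropped. This removes the intermediate states in the same level and gives the usual energy denominators for all others.

We suppress the indices $AB$. By locality the commutator
\[
C(m)=[\Phi^A_m,\Phi^B_{-m}]=\sum_{j\geq0}C_jm^j
\]
is a polynomial in $m$. For $m>0$ define
\[
f_m=\Phi^B_{-m}\Phi^A_m,\qquad f_{-m}=\Phi^A_{-m}\Phi^B_m,\qquad f_0=\tfrac12\{\Phi_0^A,\Phi_0^B\}\,.
\]
On the level $N$ these vanish for $m>N$. Comparing Fourier series for $\tau>0$ and for $\tau<0$ shows that
\be
F=\sum_mf_me^{-mz}+C(-\partial)\chi,\qquad\chi=\tfrac12\coth\tfrac z2\,.
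\ee
Almost all of this is a total derivative,
\be
F=f_0+C_0\chi+\partial G,\qquad G=-\sum_{m\neq0}\frac{f_m}{m}e^{-mz}-\sum_{j\geq1}C_j(-\partial)^{j-1}\chi\,.
\ee
For $\tau\gtrless0$ the $\sigma$-averages of $G$ and $F$ are $\mp C_1/2$ and $f_0\pm C_0/2$. At $z=0$ the residue of $F$ is $C_0$, and the constant term in the Laurent series of $G$ is $-\Lambda$, where
\be
\label{Lambda}
\Lambda=\sum_{m\neq0}\frac{f_m}m+\sum_{j\geq2}\zeta(1-j)\,C_j\,.
\ee

Now apply Stokes' theorem to $\partial(G\bar F)$. The boundaries $\tau=\pm T$ contribute $\pm\frac12$ times the $\sigma$-average of $G\bar F$. The part independent of $T$ is the product of the two averages. The circle $|z|=\rho$ contributes $-\frac12$ times the angular average of $\bar zG\bar F$. The part independent of $\rho$ pairs the constant term of $G$ with the residue of $\bar F$. Hence
\[
\int\partial G\,\bar F=\tfrac12(\Lambda\bar C_0-C_1\bar f_0),\qquad\int(f_0+C_0\chi)\,\bar\partial\bar G=\tfrac12(C_0\bar\Lambda-f_0\bar C_1)\,.
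\]
Among the remaining integrals, $\int1$ is linear in $T$ and $\int\chi$ vanishes by symmetry. Writing $\chi=\partial\ln|2\sinh\frac z2|^2$ and using Stokes' theorem again gives $\int|\chi|^2=-\ln\rho$. Altogether,
\be
\label{lemma}
\hat\Delta^{(2)}=\frac14\left(C_1\bar f_0+f_0\bar C_1-\Lambda\bar C_0-C_0\bar\Lambda\right)+\frac12C_0\bar C_0\ln\rho\,,
\ee
summed over $A$ and $B$.

As a check, take $\V=\lambda T\bar T$ in any conformal theory. Then $C_0=0$, $C_1=2T_0$ and $f_0=T_0^2$. The result $\frac12\lambda^2T_0\bar T_0(T_0+\bar T_0)$ agrees with the expansion of the known square root formula. The terms in (\ref{lemma}) which contain $C_0$ or $\bar C_0$ appear only when the charges fail to commute.

\subsection{The PS interaction at second order}

The only term of order $\eps^2$ in (\ref{V}) is $-2g\eps^2(a'\cdot b)(a\cdot b')$. It equals $g\eps^2J\cdot\bar J$ up to a total derivative, and we always use the latter form. Through order $\eps^4$ no other term has to be iterated. From
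\be
\label{Jmodes}
J^A_m=-\frac i2\sum_k(2k-m)\,\alpha_{m-k}^Tt^A\alpha_k,\qquad[J^A_m,\alpha_l]=il(m+2l)\,t^A\alpha_{m+l}
\ee
we obtain
\be
[J^A_m,J^B_{-m}]=\sum_l(l-m)(2l-m)^2:\!\alpha_{-l}^Tt^Bt^A\alpha_l\!:+\,\frac{\delta^{AB}}{30}m(m^2-1)(m^2-4)\,.
\ee
The constant term is the sum $\sum_{k=1}^{m-1}k(m-k)(m-2k)^2$. Since $(l-m)(2l-m)^2=4l^3-8l^2m+5lm^2-m^3$, the coefficients are
\be
C_0=-2if^{ABC}Q_0^C,\qquad C_1=-8\,(t^Bt^A)_{ij}W_0^{ij},\qquad C_2=-\frac{5i}2f^{ABC}J_0^C\,.
\ee
In $C_1$ the constant $\frac2{15}\delta^{AB}$ has combined with the normal ordered part to give the contraction (\ref{contr}) in $W_0$. The coefficient $C_4$ vanishes, and $C_3$ and $C_5$ multiply zeros of the zeta function in (\ref{Lambda}). Summing over $A$ and $B$,
\[
C_1\bar f_0=8W_0^{ij}\bar J_0^{ik}\bar J_0^{jk},\qquad\Lambda\bar C_0=4\,Y\cdot\bar Q_0,\qquad C_0\bar C_0=-8(n-2)\,Q_0\cdot\bar Q_0\,.
\]
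The logarithm renormalizes $c_3$. We choose $\rho^2=\eps$, which is a fixed physical distance. Then (\ref{lemma}) becomes the bracket in (\ref{main}). The charge $Y$ has the bilocal form familiar from the Yangian charges of \cite{Luscher78,Bernard}, but we do not use any such symmetry.

\subsection{Lorentz invariance at finite volume}
\label{sec:lorentz}

The bulk Lorentz symmetry is not manifest in the undressed theory, and we impose it on the spectrum. The dispersion relation of a string with transverse momentum was used in this way in \cite{Meyer} to constrain the four-derivative couplings. We use transverse winding as well, and we keep track of how the states transform.

A rotation aligns $L^\mu$ with the first axis, and a transverse boost then removes the transverse momentum. This maps the sector $(u,v)$ to the sector $(0,0)$. It preserves $L^2$, $\mu$ and $\tilde\mu$, and therefore the level and the eigenvalue $\Delta$. By (\ref{length}), the parameter $\eps_0$ in the new frame obeys
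\be
\label{eps0}
\frac{\eps}{\eps_0}=Z+\eps^2(\mu v^2+\tilde\mu u^2)+O(\eps^3)\,.
\ee
Here and in the following matrices, $Z$ and $\Omega$ are evaluated at $a=u$, $b=v$. The dependence of $\mu$ and $\tilde\mu$ on $\Delta$ can be neglected in (\ref{eps0}). Through order $\eps^4$ we thus have
\be
\label{cov}
\hat\Delta(\eps;u,v)=U\,\hat\Delta(\eps_0;0,0)\,U^\dagger,
\ee
where $U$ represents the Lorentz transformation.

We only need this relation for $N,\tilde N\leq1$. On the levels $(0,0)$, $(1,0)$ and $(0,1)$, the operator $\hat\Delta(\eps_0;0,0)$ is a number by $O(n)$ invariance, so $U$ drops out. On the level $(1,1)$ we claim that
\be
\label{U}
U=(\Omega\otimes1)\Big[1+i\eps^2(B_L\otimes1+1\otimes B_R)+O(\eps^3)\Big],
\ee
up to a phase and a common rotation of both phonons, neither of which affects (\ref{cov}). The Hermitian matrices $B_{L,R}$ are $O(n)$ covariant and quadratic in $(u,v)$. Their values will not be needed.

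To derive (\ref{U}), recall that $\ell_s^2$ counts loops. A term of order $\eps^k$ in $\ln U$ has degree at most $2k+2$ in the oscillators and zero modes together. The terms of maximal degree are classical, and each loop lowers the degree by two. Every term has even degree, preserves the levels, and contains a zero mode, because $U=1$ at $u=v=0$. A normal ordered term which acts on a phonon at level one contains exactly the pair $\alpha_{-1}\alpha_1$ from that side. It follows that through order $\eps^2$ loops contribute only a phase and terms of the form $B_{L,R}$. A term acting on both phonons has degree at least six, so to this order it is classical.

Classically the string is a sum of two null curves. In components $(+,-,\perp)$ their tangent vectors are
\[
\partial_+X\propto(p_L^+,\ a^2/p_L^+,\ a),\qquad\partial_-X\propto(b^2/p_R^-,\ p_R^-,\ b)\,,
\]
so that $\partial_+X\cdot\partial_-X\propto Z$. A Lorentz transformation acts on each curve separately, and its parameters are fixed by $\eps$, $u$, $v$, $N$ and $\tilde N$. The origins of $\sigma^\pm$ may also shift. Being canonical, such a shift is generated by a function of $N$ and $\tilde N$ and gives only a phase. The right oscillators therefore enter the transformation of the left ones only through $\tilde N$, and conversely. So the terms of degree six which involve both phonons have the form of $\tilde N$ times a left bilinear, or $N$ times a right bilinear. On a fixed level these are again of the form $B_{L,R}$.

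It remains to find the classical action at linear order in the oscillators. The Lorentz group acts on $a$ and on $b$ by conformal maps, so small oscillations are rotated by some matrices $R_L$ and $R_R$. Under these maps $\ln Z$ changes by a function of $a$ plus a function of $b$. Its mixed second derivative is therefore invariant. Since $\Omega=1$ at $u=v=0$, this gives $R_LR_R^T=\Omega$, which establishes (\ref{U}).

\subsection{Multi-phonon vertices}
\label{sec:vertices}

We now show that (\ref{V}) satisfies (\ref{cov}) for $N,\tilde N\leq1$, with $B_{L,R}=0$. Expanding around $a=u$ and using (\ref{contr}) gives two rules. First, the zero mode of $F_i(a)a'^i$ vanishes on level zero, and on level one it is
\be
\label{rule}
\big(F_i(a)a'^i\big)_0=e^{-\nabla_u^2/24}\sum_{i<j}\big(\partial_iF_j-\partial_jF_i\big)(u)\,S^{ij}\,.
\ee
Second, if $G_{ij}$ is at most linear, then $(G_{ij}(a)a'^ia'^j)_0=G_{ij}(u)W_0^{ij}$ on both levels.

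By the second rule, the $c_1$ and $c_2$ terms depend on $u,v$ only through the factor $\eps^3/Z^3=\eps_0^3+O(\eps^5)$ and conjugation by $\Omega$. So they satisfy (\ref{cov}) by themselves. If $N=0$ or $\tilde N=0$, no other term in (\ref{main}) depends on the zero modes. On the level $(1,1)$ there are three more contributions.

\paragraph{The PS term.} Applying (\ref{rule}) on both sides gives
\be
\label{PS11}
4g\eps^2\,e^{-(\nabla_u^2+\nabla_v^2)/24}\,\big(MS^AM^T\big)\otimes S^A,\qquad M=\Omega/Z=1+\eps M_1+\eps^2M_2+\dots
\ee
Put $x=u\cdot v$. From
\[
\ln Z=-2\eps x+\eps^2(u^2v^2-2x^2)+\eps^3\big(2xu^2v^2-\tfrac83x^3\big)+\dots
\]
we find
\begin{align*}
M_1&=2x+2(vu^T-uv^T),\\
M_2&=4x^2-u^2v^2-2u^2vv^T-2v^2uu^T-4x\,uv^T+8x\,vu^T.
\end{align*}
The Laplacians in (\ref{PS11}) first act at order $\eps^4$, where we need
\[
\nabla_v^2M_2=-2(n-2)(u^2+2uu^T),\qquad\nabla_v^2\big(M_1S^AM_1^T\big)=8\big(u^2S^A+\{uu^T,S^A\}\big).
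\]
Let $\sI_u=\{uu^T,S^A\}\otimes S^A$. Then (\ref{PS11}) equals
\be
\label{PSexp}
\frac{4g\eps^2}{Z^2}(\Omega\otimes1)\,\sI\,(\Omega\otimes1)^T+4\kappa'\eps^4(u^2\sI+\sI_u)+\dots,\qquad\kappa'=\frac{g(n-4)}6\,.
\ee
The dots stand for the mirror image of the last term and for a term independent of $u$ and $v$. We omit the same kinds of terms in the next two contributions.

\paragraph{The $\kappa$ term.} The rule (\ref{rule}) gives
\be
\label{a2J}
(a^2J^A)_0=2\big(u^2S^A+\{uu^T,S^A\}\big)-\frac{n+2}6S^A.
\ee
Since $\bar Q^A_0=2S^A$, this term contributes $4\kappa\eps^4(u^2\sI+\sI_u)$.

\paragraph{The second order term.} Only $Y$ depends on $u$. On level one $J^A_1=-iu^Tt^A\alpha_1$, so that $J^A_{-1}J^B_1=-t^Auu^Tt^B$. The identity $f^{ABC}t^Auu^Tt^B=u^2t^C-\{uu^T,t^C\}$ then gives
\be
\label{Y1}
Y^A=u^2S^A-\{uu^T,S^A\}+\frac{5(n-2)}{12}S^A.
\ee
The contribution is $-2g^2\eps^4(u^2\sI-\sI_u)$.

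\medskip
On the right hand side of (\ref{cov}) we expand $4g\eps_0^2\,\sI$ using (\ref{eps0}), with $\mu=\tilde\mu=2-n/12$. The first term of (\ref{PSexp}) cancels between the two sides, and so do the terms independent of $u$ and $v$. What remains is the condition
\be
\label{cond}
4(\kappa+\kappa')(u^2\sI+\sI_u)-2g^2(u^2\sI-\sI_u)=-8g\Big(2-\frac n{12}\Big)u^2\,\sI
\ee
and its mirror image. For $g=(24-n)/6$ it is solved by
\be
\kappa=-\kappa'-\frac{g^2}2=-\frac{g(n+16)}{12}\,,
\ee
which is the value in (\ref{gkappa}).

For $n\geq3$ the matrices $u^2\sI$ and $\sI_u$ are independent, so (\ref{cond}) consists of two equations. If we treat $g$ as unknown and eliminate $\kappa$, we get
\be
g\Big(g-\frac{26-D}6\Big)=0\,.
\ee
The root $g=0$ corresponds to the GGRT spectrum, which also has a relativistic dispersion relation. The other root is the PS coefficient. This is a sensitive check on (\ref{lemma}), (\ref{eps0}) and (\ref{PSexp}) together.

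\subsection{Uniqueness of the vertices}

Let us show that every Lorentz invariant string has an interaction of the form (\ref{V}). Up to total derivatives, the $O(n)$ invariant quartic terms of weight $3\leq h\leq5$ are $J\cdot\bar J$, $W^{ii}\bar W^{jj}$, $W^{ij}\bar W^{ij}$ and $Q\cdot\bar Q$. The first coefficient is fixed by $\alpha_2$ to be $g$, as we verify in section~\ref{sec:match}. We choose $c_1$, $c_2$ and $c_3$ to match the others.

Suppose that the true interaction differs from (\ref{V}), and let $\eps^{h-1}\delta\V$ be the difference of lowest weight $h\leq5$. It has no quartic terms. Subtract the relations (\ref{cov}) for the two interactions. At order $\eps^{h-1}$ this gives, on all levels with $N,\tilde N\leq1$,
\be
\label{diff}
\delta\V_{00}(u,v)-\delta\V_{00}(0,0)=0\,.
\ee
The only possible exception is $h=5$ on the level $(1,1)$, where the right hand side is replaced by $4ig[B_L\otimes1+1\otimes B_R,\sI]$.

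A chiral operator of weight $3\leq h\leq5$ can be integrated by parts to the form
\be
\label{basis}
F(a)+F_i(a)a'^i+G_{ij}(a)a'^ia'^j+q^AQ^A.
\ee
Here $F$, $F_i$ and $G_{ij}$ are homogeneous of degrees $h$, $h-2$ and $h-4$, and the constants $q^A$ appear only for $h=5$. On level one, sending $u\to-u$ gives a sign for each field, and transposition gives a sign for each prime. For $h=5$ the left hand side of (\ref{diff}) is therefore odd under the combination of these two operations, and also under its right-moving analog.

The commutator has no part which is odd under both. Indeed, the part of $[B_L,S^A]\otimes S^A$ which is odd on the right comes from the part of $B_L$ which is even in $v$. That part is a combination of $uu^T$, $vv^T$ and the identity. Its commutator with $S^A$ is symmetric and even in $u$, and so it is even on the left. The same argument applies to $B_R$. Hence (\ref{diff}) holds in all cases.

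Finally, the matrices on levels zero and one determine the operator (\ref{basis}) up to a total derivative. The term of highest degree on level zero is $F(u)$. After subtracting the contribution of $F$, the symmetric part of the level one matrix exceeds the level zero value by $2G(u)$. The antisymmetric part gives the curl of $F_i$ from its term of highest degree, and then $q^A$. In particular, these matrices are independent of $u$ only if the operator is bilinear.

Write $\delta\V=\sum\Phi^A\bar\Phi^A$ with each set of factors linearly independent modulo total derivatives. Then (\ref{diff}) forces every $\Phi^A$ and every $\bar\Phi^A$ to be bilinear. Since $\delta\V$ has no quartic terms, it vanishes.

The vertices have been fixed using only the four lowest levels. They are local operators, so (\ref{main}) now holds on every level.

\subsection{Matching to the phase shifts}
\label{sec:match}

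Take $u=v=0$, with one left- and one right-moving phonon of mode numbers $k$ and $l$. The infinite volume limit is $k,l\to\infty$ at fixed $s=16\pi\eps kl$. In this limit the sum over intermediate states becomes a principal value integral, and the two-phonon block of $\hat\Delta$ becomes $-(2\delta-s/4)/\pi$. The normalization is that of the quantization condition $pr+2\delta-s/4=2\pi k$.

We need the one-phonon block of $Y$. By (\ref{Jmodes}), the block of $J^A_{-m}J^B_m$ is $-k(k-m)(2k-m)^2t^At^B$ for $m\leq k$. Thus $Y^A\to(n-2)y_kS^A$, with
\be
y_k=\sum_{m=1}^k\frac{k(k-m)(2k-m)^2}{m}+\frac{5k^2}{12}=4k^4\Big(\ln k+\gamma_E-\frac{35}{24}\Big)+O(k^3)\,.
\ee
The contractions and the terms of the type $W\bar J\bar J$ are subleading at large $k,l$. With $\xi=s/16\pi$ we obtain
\be
\begin{split}
-\frac1\pi\Big(2\delta-\frac s4\Big)={}&4g\xi^2\,\sI+(4c_1+2c_2\sH)\xi^3\\
&+4\xi^4\Big[c_3-2(n-2)g^2\Big(\ln\xi+2\gamma_E-\frac{35}{12}\Big)\Big]\sI\,.
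\end{split}
\ee
Comparison with (\ref{phase}) gives $g=-64\pi\alpha_2$ and the relations (\ref{match}). The coefficient of $s^4\ln s$ comes out as $(n-2)\alpha_2^2/2\pi$, in agreement with the three-loop result of \cite{CD,EM}.

\section{Energy Levels}
\label{sec:levels}

From now on $u=v=0$ unless stated otherwise. It is useful to normal order the terms of order $\eps^4$ in $\V_{00}$ which are proportional to $g$ and $\kappa$. By (\ref{PSexp}) and (\ref{a2J}), one right-moving contraction turns the eight-field PS vertex into $\kappa'a^2J\cdot\bar J$, and one contraction turns $a^2J$ into $-(n+2)J/12$. Let $T^A=\;:\!(a^2J^A)_0\!:$. These terms are then equal to the normal ordered eight-field vertex plus $\eps^4$ times
\be
\label{ordered}
\begin{split}
&T\cdot(\kappa'\bar J_0+\kappa\bar Q_0)+(\kappa'J_0+\kappa Q_0)\cdot\bar T\\
&\qquad-\frac{n+2}{12}\Big[\kappa'J_0\cdot\bar J_0+\kappa\big(J_0\cdot\bar Q_0+Q_0\cdot\bar J_0\big)\Big].
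\end{split}
\ee

\subsection{The ground state}

For the ground state we can go two orders further. We will show that
\be
\label{ground}
\Delta=d_3\eps^3+d_5\eps^5+\Big[\frac{n(n-1)(n-2)}{1323}\,g^3-\frac{2400}{7n}\,d_3^2\Big]\eps^6+\dots,\qquad d_3=\frac{n(nc_1+c_2)}{120^2}\,,
\ee
where $d_5$ is a non-universal constant. Together with (\ref{energy}), this gives the energy through order $1/R^{13}$ in terms of two constants and without logarithms. The first terms are
\be
E-E_{GGRT}=-\frac{32\pi^6n\big(n\alpha_3+(n-2)\beta_3\big)}{225}\,\frac{\ell_s^6}{R^7}\Big(1+\frac{2\pi n\ell_s^2}{3R^2}\Big)+O(R^{-11})\,.
\ee
The leading coefficient agrees with \cite{EM}.

A monomial of odd weight has an odd number of fields or an odd number of primes, so its vacuum value vanishes. First order perturbation theory therefore gives only odd powers of $\eps$. These are the terms $d_3$ and $d_5$.

At second order we use (\ref{lemma}). The level is one-dimensional, so $C_0=0$ and $\bar f_0$ is a product of vacuum values. In the term $C_1\bar f_0$ we may thus replace $\V$ by its average over the right vacuum, which is $\eps^3(120d_3/n)W^{ii}+O(\eps^5)$. We have
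\[
\langle[W^{ii}_m,W^{jj}_{-m}]\rangle=2n\sum_{k=1}^{m-1}k^3(m-k)^3=2n\Big(\frac{m^7}{140}+\frac{m^3}{60}-\frac m{42}\Big),
\]
so $C_1=-n/21$. Adding the mirror term gives the $d_3^2$ term in (\ref{ground}).

At third order only the PS vertex contributes at order $\eps^6$. The current $J^A$ is a primary field of weight three, and (\ref{Jmodes}) gives $\langle J^A_3J^B_0J^C_{-3}\rangle=-20if^{ABC}$. Let $s_{ij}=2\sinh\frac12(z_i-z_j)$. The contribution is
\be
\label{third}
-\frac{400}{3!}\,n(n-1)(n-2)\,g^3\eps^6\,{\cal I},\qquad{\cal I}=\int_{z_1}\int_{z_2}|s_{12}s_{13}s_{23}|^{-2h}\Big|_{h=3}\,.
\ee
For generic $h$ the finite parts of this integral and of its two-point analog are Dotsenko--Fateev integrals \cite{DF}, familiar from conformal perturbation theory \cite{LC}. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ they are
\[
{\cal I}_3(h)=\tfrac18\,\gamma(\tfrac h2)^3\gamma(1-\tfrac{3h}2),\qquad{\cal I}_2(h)=\int_{z_1}|s_{12}|^{-4h}=\tfrac12\,\gamma(h)^2\gamma(1-2h)\,.
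\]
In particular ${\cal I}_3(3)=-1/22050$, and ${\cal I}_2(h)\simeq(h-3)/3600$ near $h=3$.

To obtain ${\cal I}$ we must add the terms whose power of $\rho$ vanishes at $h=3$. A collision of all three points gives the powers $\rho^{4-6h+4j}$ with integer $j$, because the chiral expansion is even in the separations. None of these exponents vanishes at $h=3$. Now let two points collide, with separation $y$ and midpoint at $z$ relative to the third point. With $\varsigma=2\sinh\frac z2$, the chiral factor is
\[
y^{-h}\varsigma^{-2h}\Big[1+hy^2\Big(\frac1{4\varsigma^2}-\frac1{24}\Big)+\dots\Big].
\]
The identity $\partial^2\varsigma^{-2h}=h^2\varsigma^{-2h}+2h(2h+1)\varsigma^{-2h-2}$ lets us replace $\varsigma^{-2}$ by $-h/(4h+2)$ under the $z$ integral. At $h=3$ the coefficient of $y^2$ then becomes $-2/7$. The three pairs contribute
\[
-3\Big(\frac27\Big)^2\frac{\rho^{6-2h}}{6-2h}\,{\cal I}_2(h)\ \to\ \frac1{29400}\,.
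\]
Thus ${\cal I}=-1/88200$, and (\ref{third}) gives the $g^3$ term in (\ref{ground}). This term is universal and proportional to $(26-D)^3(D-2)(D-3)(D-4)$.

\subsection{States with phonons moving in one direction}

For $\tilde N=0$, the only right-moving operator in (\ref{main}) with a non-zero value is $\bar W_0^{ij}=\delta^{ij}/120$. For any set of phonons with mode numbers $k_a$,
\be
\label{chiral}
\hat\Delta=\frac{nc_1+c_2}{120}\Big(2\sum_ak_a^3+\frac n{120}\Big)\eps^3+\frac{2g^2}{15}\Big(\sum_ak_a^2S_a\Big)^2\eps^4.
\ee
The second term is the leading effect of the PS interaction on these states. For a single phonon the square equals $(n-1)k^4$. In $D=4$ the term is $\frac{242}{135}(\sum_ah_ak_a^2)^2\eps^4$, where $h_a=\pm1$ are the helicities. It is the leading part of the effect found numerically in \cite{DFG}.

\subsection{The lowest two-sided level and states of maximal spin}

On the level $(1,1)$ the normal ordered multi-phonon vertices vanish. Using (\ref{Y1}), (\ref{ordered}) and
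\[
W_0^{ij}\bar J_0^{ik}\bar J_0^{jk}=4\Big[(n-2)\sH+2+\frac{n-1}{60}\Big],
\]
we find, in each of the channels (\ref{channels}),
\be
\label{level11}
\begin{split}
\Delta={}&4g\,\sI\,\eps^2+\Big[c_1\Big(2+\frac n{120}\Big)^2+c_2\Big(2\sH+\frac1{30}+\frac n{120^2}\Big)\Big]\eps^3\\
&+16g^2\Big[(n-2)\sH+2+\frac{n-1}{60}\Big]\eps^4+\hat c\,\sI\,\eps^4,
\end{split}
\ee
where
\be
\hat c=4c_3-(n-2)g^2\Big(8\ln\eps+\frac53\Big)+\frac{10}9(n+2)g\,.
\ee
The last term of $\hat c$ comes from six- and eight-phonon vertices in which the extra legs wind around the circle.

For $n\geq2$ every level contains a unique state of spin $N+\tilde N$ in the transverse plane $(12)$. All its phonons have mode number one and positive helicity, and it cannot mix with other states. In this state
\[
J_0^{12}=Q_0^{12}=2N,\qquad Y^{12}=\tfrac{5}{12}(n-2)N,\qquad T^{12}=4N(N-1)\,.
\]
If $\Pi$ projects on the plane, the other expectation values we need are
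\[
W_0=N\Pi+\tfrac1{120},\qquad\Pi^{ij}J_0^{ik}J_0^{jk}=8N^2+4(n-2)N,\qquad J_0\cdot J_0=4N(N+n-2)\,.
\]
For fields in the plane, $\ln Z=\ln(1-\eps ab^*)+{\rm c.c.}$ in complex notation. Expanding this shows that the part of the normal ordered eight-field vertex which preserves the left spin is $g\eps^4T^{12}\bar T^{12}$. Therefore
\be
\begin{split}
\Delta={}&4gN\tilde N\eps^2+c_1\Big(2N+\frac n{120}\Big)\Big(2\tilde N+\frac n{120}\Big)\eps^3\\
&+c_2\Big(2N\tilde N+\frac{N+\tilde N}{60}+\frac n{120^2}\Big)\eps^3\\
&+N\tilde N\Big[\hat c+16g(N-1)(\tilde N-1)+4g^2(3N+3\tilde N+4n-6)\Big]\eps^4\\
&+\frac{2g^2}{15}\Big[N(N+n-2)+\tilde N(\tilde N+n-2)\Big]\eps^4.
\end{split}
\ee

\subsection{Two-phonon states in $D=4$ and the error of the TBA}

In $D=4$ we have $g=11/3$, $\kappa=-3g/2$ and $\kappa'=-g/3$. The charge $Y$ and the logarithm are absent. The leading term $g\eps^2J_0\bar J_0$ is diagonal in the helicity basis, with $J_0=2\sum_ah_ak_a^2$. On the level $(k,l)$ the two-phonon states are the only ones with $|J_0\bar J_0|=4k^2l^2$, and they are distinguished from each other by spin and parity. We may therefore use non-degenerate perturbation theory to diagonalize $\hat\Delta$. The six-field vertex of order $\eps^3$ then contributes at order $\eps^6/\eps^2=\eps^4$.

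This vertex is $-2g\eps^3(a'\cdot b')(a^2b^2-2(a\cdot b)^2)$. In terms of $\beta_m=(\alpha^1_m+i\alpha^2_m)/\sqrt2$ its average is
\be
\label{Theta}
2g\eps^3\big(\Theta\bar\Theta^\dagger+\Theta^\dagger\bar\Theta\big),\qquad\Theta=-\sqrt2\sum_{m,m'}(m+m')\,\beta^\dagger_{m+m'}\beta_m\beta_{m'}\,.
\ee
It splits a phonon with mode number $k$ and helicity $h$ into two phonons $m$ and $m'=k-m$. There are two possibilities:
\begin{center}
\begin{tabular}{ccc}
helicities of $(m,m')$ & squared matrix element & final $J_0$\\ \hline
$(h,h)$ & $4k^3mm'$ & $2h(m^2+m'^2)$\\
$(h,-h)$ & $8km^3m'$ & $2h(m^2-m'^2)$
\end{tabular}
\end{center}
Both entries are to be summed over $m=1,\dots,k-1$. The right-mover splits in the same way into $p$ and $p'=l-p$.

Total helicity is conserved. For spin two this requires different types of splitting on the two sides, and for spin zero it requires the same type. When both splittings are of the second type, the two helicity components of a spin zero state reach the same final states, with amplitudes proportional to $mp'$ and $m'p$. These add for the scalar and subtract for the pseudoscalar.

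Let $w_k=2k^3+\frac1{60}$. Adding the mixing contribution to the diagonal element of (\ref{main}) gives
\be
\label{two}
\begin{split}
\Delta={}&4g\,\sI\,k^2l^2\eps^2+\Big[\big(c_1+\tfrac12c_2\big)w_kw_l+2c_2(\sH-1)k^3l^3\Big]\eps^3\\
&+\Big[8g^2(k^4w_l+l^4w_k)+4c_3\,\sI\,k^4l^4+gX\Big]\eps^4.
\end{split}
\ee
For spin two,
\be
\label{X2}
X_2=k^2l^2\Big(\frac49+2k^2+2l^2\Big)+32\sum_{m,p}\Big[\frac{k^3mm'p^3p'}{k^2l-(m^2+m'^2)(p-p')}+(k,m\leftrightarrow l,p)\Big].
\ee
For the scalar $(+)$ and the pseudoscalar $(-)$,
\be
\label{X0}
\begin{split}
X_\pm={}&-k^2l^2\Big(\frac49+2k^2+2l^2\Big)\\
&-16\sum_{m,p}mm'pp'\Big[\frac{k^3l^3}{k^2l^2-(m^2+m'^2)(p^2+p'^2)}+\frac{(mp'\pm m'p)^2}{mp+m'p'}\Big].
\end{split}
\ee
In each case the first term is the winding correction (\ref{ordered}), and the sum is the mixing with four-phonon states. The lowest values are
\begin{center}
\begin{tabular}{c|ccc}
$(k,l)$ & $X_2$ & $X_+$ & $X_-$\\ \hline
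$(1,1)$ & $40/9$ & $-40/9$ & $-40/9$\\
$(2,1)$ & $376/9$ & $-376/9$ & $-376/9$\\
$(2,2)$ & $2944/9$ & $-3424/9$ & $-3136/9$
\end{tabular}
\end{center}

Let us compare this with the TBA of \cite{DFG}. For $\beta_3=0$ the phase shifts (\ref{phase}) are diagonal in helicity, so they can be inserted there. At large $R$ the thermal integrals reduce to zero point sums with zeta function regularization. For the undressed PS phase, the quantization condition for a left-moving mode is $q=k+g\eps^2hq^2\bar{\cal J}$. Here ${\cal J}=2\sum hq^2$, and each mode is weighted by its occupation number plus one half. It follows that
\[
\Delta=g\eps^2{\cal J}\bar{\cal J},\qquad{\cal J}=J_0+2g\eps^2W_0^{ii}\bar J_0+\dots
\]
This reproduces the bracket in (\ref{main}). The $s^3$ and $s^4$ phases similarly give the quartic $c_1$ and $c_3$ terms. The TBA thus gives (\ref{chiral}) correctly, and it gives all of (\ref{two}) except the term $gX$.

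We conclude that even with the exact elastic phase shifts the TBA misses
\be
\label{error}
E-E_{TBA}=\frac{22\pi^5}{3}\,X\,\frac{\ell_s^8}{R^9}+\dots
\ee
The coefficient $X$ does not depend on the microscopic theory. It never vanishes, since all terms in (\ref{X2}) are positive and all terms in (\ref{X0}) are negative. For large $k$ and $l$ the sums scale as $k^4l^4$. Phase shifts extracted from long string levels with the TBA are therefore biased at order $s^4$, although the probability of particle production is only of order $s^6$.

The same matrix elements give a test of Lorentz invariance on a level which was not used to fix the vertices. Take $(k,l)=(1,2)$, a right-mover of positive helicity, $c_1=c_2=0$, $v=0$ and $u\neq0$. On the left, $\Theta$ reduces to $(u^1+iu^2)J_0$. In units of $gJ_0u^2\eps^4$, the mixing contributes $4(\frac{32}4+\frac{16}8)=40$, the $\kappa'$ term contributes $-\frac{16}3$, and the $\kappa$ term contributes $-96$. The total is $-\frac{184}3$. Equation (\ref{eps0}) requires $-2\tilde\mu\bar J_0=-2\cdot\frac{23}6\cdot8$, which is the same number.

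\section{Conclusions and Future Directions}
\label{sec:end}

Through order $1/R^9$ the whole closed string spectrum is determined by the two-particle phase shifts, even though the world sheet theory is not integrable. The multi-phonon information which the Bethe Ansatz lacks is supplied by the bulk Lorentz symmetry. In $D=4$ this gives the leading error of the TBA for two-phonon levels. For the states in the table, $gX$ is between two and four percent of the $g^2$ term which the TBA does include at the same order. This supports the use of the TBA for the lowest levels.

Our result is an expansion for phonon energies below the masses of all other world sheet excitations. In Yang--Mills theory the axion enters it only through $\alpha_3$, $\beta_3$ and $\alpha_4$. It does not replace the resonance analysis of \cite{DFG,ADLT} for short excited strings, and we have not attempted a fit to lattice data. The ground state formula (\ref{ground}) and the one-sided levels (\ref{chiral}) are the natural places to begin such a comparison, because they involve the softest collisions.

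The general formula (\ref{lemma}) also covers the iterated terms at order $1/R^{11}$. The missing ingredient at that order is the set of vertices of weight six. To fix them one needs levels beyond $(1,1)$, and one has to control the first loop correction to $U$ which acts on both phonons. It would also be useful to extend the method to open strings and to a dynamical axion.

\begin{thebibliography}{99}

\bibitem{Luscher} M.~L\"uscher, ``Symmetry breaking aspects of the roughening transition in gauge theories,'' Nucl.\ Phys.\ B {\bf 180} (1981) 317.

\bibitem{AK} O.~Aharony and N.~Klinghoffer, ``Corrections to Nambu-Goto energy levels from the effective string action,'' arXiv:1008.2648.

\bibitem{AFK} O.~Aharony, M.~Field and N.~Klinghoffer, ``The effective string spectrum in the orthogonal gauge,'' arXiv:1111.5757.

\bibitem{DFG12} S.~Dubovsky, R.~Flauger and V.~Gorbenko, ``Effective string theory revisited,'' arXiv:1203.1054.

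\bibitem{AKom} O.~Aharony and Z.~Komargodski, ``The effective theory of long strings,'' arXiv:1302.6257.

\bibitem{GGRT} P.~Goddard, J.~Goldstone, C.~Rebbi and C.~B.~Thorn, ``Quantum dynamics of a massless relativistic string,'' Nucl.\ Phys.\ B {\bf 56} (1973) 109.

\bibitem{PS} J.~Polchinski and A.~Strominger, ``Effective string theory,'' Phys.\ Rev.\ Lett.\ {\bf 67} (1991) 1681.

\bibitem{ABT} A.~Athenodorou, B.~Bringoltz and M.~Teper, ``Closed flux tubes and their string description in D=3+1 SU(N) gauge theories,'' arXiv:1007.4720.

\bibitem{DFG13} S.~Dubovsky, R.~Flauger and V.~Gorbenko, ``Evidence for a new particle on the worldsheet of the QCD flux tube,'' arXiv:1301.2325.

\bibitem{DFG} S.~Dubovsky, R.~Flauger and V.~Gorbenko, ``Flux tube spectra from approximate integrability at low energies,'' arXiv:1404.0037.

\bibitem{Cooper} P.~Cooper, S.~Dubovsky, V.~Gorbenko, A.~Mohsen and S.~Storace, ``Looking for integrability on the worldsheet of confining strings,'' arXiv:1411.0703.

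\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, ``On space of integrable quantum field theories,'' arXiv:1608.05499.

\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo, ``$T\bar T$-deformed 2D quantum field theories,'' arXiv:1608.05534.

\bibitem{DGM} S.~Dubovsky, V.~Gorbenko and M.~Mirbabayi, ``Asymptotic fragility, near AdS$_2$ holography and $T\bar T$,'' arXiv:1706.06604.

\bibitem{CD} P.~Conkey and S.~Dubovsky, ``Four loop scattering in the Nambu-Goto theory,'' arXiv:1603.00719.

\bibitem{Chen} C.~Chen, P.~Conkey, S.~Dubovsky and G.~Hern\'andez-Chifflet, ``Undressing confining flux tubes with $T\bar T$,'' arXiv:1808.01339.

\bibitem{EM} J.~Elias Mir\'o, A.~L.~Guerrieri, A.~Hebbar, J.~Penedones and P.~Vieira, ``Flux tube S-matrix bootstrap,'' arXiv:1906.08098.

\bibitem{BEG} P.~Baratella, J.~Elias Mir\'o and E.~Gendy, ``Thermodynamics from the S-matrix reloaded, with applications to QCD and the confining flux tube,'' arXiv:2408.06729.

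\bibitem{Lima} D.~Lima et al., ``Effective string theory on a torus: the 3d Ising domain wall,'' arXiv:2510.15206.

\bibitem{ADLT} A.~Athenodorou, S.~Dubovsky, C.~Luo and M.~Teper, ``Confining strings and the worldsheet axion from the lattice,'' arXiv:2411.03435.

\bibitem{CNT} R.~Conti, S.~Negro and R.~Tateo, ``The $T\bar T$ perturbation and its geometric interpretation,'' arXiv:1809.09593.

\bibitem{JT} G.~Jorjadze and S.~Theisen, ``Canonical maps and integrability in $T\bar T$ deformed 2d CFTs,'' arXiv:2001.03563.

\bibitem{KP} J.~Kruthoff and O.~Parrikar, ``On the flow of states under $T\bar T$,'' arXiv:2006.03054.

\bibitem{Luscher78} M.~L\"uscher, ``Quantum non-local charges and absence of particle production in the two-dimensional non-linear $\sigma$-model,'' Nucl.\ Phys.\ B {\bf 135} (1978) 1.

\bibitem{Bernard} D.~Bernard, ``Hidden Yangians in 2D massive current algebras,'' Commun.\ Math.\ Phys.\ {\bf 137} (1991) 191.

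\bibitem{Meyer} H.~B.~Meyer, ``Poincar\'e invariance in effective string theories,'' arXiv:hep-th/0602281.

\bibitem{DF} V.~S.~Dotsenko and V.~A.~Fateev, ``Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $c\leq1$,'' Nucl.\ Phys.\ B {\bf 251} (1985) 691.

\bibitem{LC} A.~W.~W.~Ludwig and J.~L.~Cardy, ``Perturbative evaluation of the conformal anomaly at new critical points with applications to random systems,'' Nucl.\ Phys.\ B {\bf 285} (1987) 687.

\end{thebibliography}
\end{document}
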